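\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\title{Diagonals and weights in\\ the Eilenberg--Moore spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franz and Weber proved that the Eilenberg--Moore spectral sequence of
two mixed sheaves on a simply connected variety $B$ carries weights,
and that purity forces it to degenerate. We derive both statements from
one long exact sequence for the cohomology of the powers of $B$ relative
to their consecutive diagonals. When the first sheaf is $\Q$, its
connecting map vanishes. This fact gives both the $E_2$ term and the
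convergence. No connectivity estimates or multiplicative cochain models
are needed, and $B$ need not be simply connected.
\end{abstract}

\section{Introduction}

Let $A\to B$ be a fibration over a simply connected space and let
$C\to B$ be a map. Under the usual finiteness conditions, Eilenberg and
Moore \cite{EM} obtained a spectral sequence
$$E_2^{-p,q}=\Tor_p^{q,H^*(B)}(H^*(A),H^*(C))\;\Rightarrow\;
H^{q-p}(A\times_BC),$$
where $p$ is the homological and $q$ the internal degree. Geometric
constructions were found by Smith \cite{Sm} and Rector \cite{Re}. For
algebraic varieties both sides carry Deligne's weight filtration
\cite{D1}. Franz and Weber \cite{FW} showed that the spectral sequence
respects it, even with coefficients in mixed sheaves, and this allowed
them to treat intersection cohomology.

We give a short proof of their result. Call a complex of sheaves
\emph{unipotent} if each of its cohomology sheaves has a finite
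filtration with constant quotients. For a complex $F$ on $B$ we
abbreviate $H^*(B;F)$ to $H^*F$.

\begin{thm}\label{ss}
Let $F$ and $G$ be bounded below mixed sheaves on a complex algebraic
variety $B$, with $F$ unipotent. There is a spectral sequence of mixed
Hodge structures $(E_r)_{r\ge1}$ with
$$E_2^{-p,q}=\Tor_p^{q,H^*(B)}(H^*F,H^*G)\;\Rightarrow\;
H^{q-p}(F\otimes G).$$
In particular its terms have weight filtrations, which the differentials
preserve strictly.
\end{thm}

A graded mixed Hodge structure is \emph{pure} if its part of degree $n$
has weight $n$ for every $n$. The main theorem concerns this case.

\begin{thm}\label{main}
Assume in addition that $H^*(B)$, $H^*F$ and $H^*G$ are pure. Then every
$E_r^{-p,q}$ is pure of weight $q$, we have $E_2=E_\infty$, and the
filtration of the limit is the weight filtration. Thus
$$\Gr^W_qH^{q-p}(F\otimes G)\cong\Tor_p^{q,H^*(B)}(H^*F,H^*G),$$
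and, as vector spaces,
$$W_\nu H^n(F\otimes G)\cong\bigoplus_{q-p=n,\;q\le\nu}
\Tor_p^{q,H^*(B)}(H^*F,H^*G).$$
\end{thm}

Theorems 1.2 and 1.3 of \cite{FW} are the case where $B$ is simply
connected and the cohomology sheaves of $F$ are constant.

The work lies in constructing the spectral sequence and proving that it
converges. Following Smith, Franz and Weber resolve $F$ by iterated
cones and check that each stage again has constant cohomology sheaves.
To identify $E_2$ they first establish the special case
$H^*F\otimes_{H^*(B)}H^*G\cong H^*(F\otimes G)$ for free $H^*F$, by
means of a second spectral sequence. Convergence comes from two
connectivity estimates, one of which uses that $B$ is simply connected.

One can also work with cochains. For constant coefficients this is done
with Hain's bar construction on multiplicative mixed Hodge complexes
\cite{Ha}. For sheaves one could now combine a derived Eilenberg--Moore
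formula, as in \cite[Appendix A]{To} or \cite[\S4]{BCJR}, with the
$\infty$-categorical theory of mixed Hodge modules \cite{Tu}; see also
\cite{CH} for the consequences of purity. Such arguments need weights
and products to be coherently compatible on the level of complexes.

Our proof uses none of these steps. Its tools are the exact sequence of
a triple and the K\"unneth formula for a Cartesian product. We write the
exact couple down directly, using the cohomology of $B^{p+1}$ relative
to the diagonals $x_{i-1}=x_i$. For $F=\Q$ the connecting map $\delta$
is zero, because $H^*(B)$ has a unit. So the couple breaks up into a
free resolution of $H^*G$, which identifies $E_2$. The same vanishing
makes $\delta$ locally nilpotent for every $F$ built from copies of
$\Q$, and this is convergence. For constant coefficients the argument
needs only the cohomology of pairs of varieties (Section \ref{app}).

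The ingredients have precedents. The pairs are those in Beilinson's
description of the truncated fundamental group ring
\cite[Proposition 3.4]{DG}, with the end points left free, and they are
closely related to Rector's cosimplicial space. Looijenga
\cite[\S3]{Lo} uses the same triples to describe truncation maps. Our
exact couple turns out to be an explicit form of Smith's
(Remark \ref{smith}). The nilpotence argument is the ``ghost lemma''
\cite{Ke,Ch}, and for spaces, convergence under nilpotent monodromy is
due to Dwyer \cite{Dw}. The final passage from purity to degeneration is
the one in \cite{FW}. What we add is the way these are combined.

\medskip
\noindent{\it Standing assumptions.} Varieties are separated and of
finite type over $\mathbb C$. A \emph{complex} is a bounded below complex
of sheaves of $\Q$-vector spaces with algebraically constructible
cohomology sheaves, viewed in the derived category. Its cohomology is
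finite-dimensional in each degree. Unmarked tensor products are
over $\Q$.

\section{Preliminaries}

\subsection{Relative cohomology}

For a locally closed subvariety $S\subset X$, let $\Q_S$ be the constant
sheaf on $S$ extended by zero. For $Y\subset X$ closed and a complex $K$
on $X$, put $H^*(X,Y;K)=H^*(X;K\otimes\Q_{X\setminus Y})$. We use two
standard facts.

\begin{description}
\item[1.] Let $Z,\Delta\subset X$ be closed. The short exact sequence
$0\to\Q_{X\setminus(Z\cup\Delta)}\to\Q_{X\setminus Z}\to
\Q_{\Delta\setminus Z}\to0$ gives a long exact sequence
$$\cdots\to H^q(X,Z\cup\Delta;K)\to H^q(X,Z;K)\to
H^q(\Delta,\Delta\cap Z;K)\to\cdots,$$
natural in $K$. The two maps of degree zero commute with cup product by
classes in $H^*(X;K')$, for any complex $K'$ on $X$.

\item[2.] (K\"unneth formula, see \cite[1.12 and 3.8]{MSS}.) For
complexes $K'$ on $X'$ and $K$ on $X$, the cross product is an
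isomorphism
$$H^*(X';K')\otimes H^*(X,Y;K)\cong
H^*(X'\times X,X'\times Y;K'\boxtimes K).$$
\end{description}

\subsection{Weights}

By a \emph{mixed sheaf} we mean a complex of mixed Hodge modules. It has
an underlying complex, and unipotence refers to that complex alone. From
Saito's theory we need only the following, see \cite[\S4]{Sa} and
\cite[1.12]{MSS}.

\begin{description}
\item[3.] The sheaf $\Q$ is mixed, and so are pull-backs and tensor
products of mixed sheaves. For mixed coefficients, the groups in 1 and 2
are mixed Hodge structures and the maps are morphisms of such.
\end{description}

Mixed Hodge structures form an abelian category whose morphisms are
strict for $W$. Tensor products and subquotients of pure objects are
pure.

The references treat bounded complexes. In a fixed degree, the groups
and maps above do not change when a bounded below coefficient complex is
truncated far enough to the right. Hence 2 and 3 hold as stated.

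Properties 1--3 also hold for the mixed $\ell$-adic complexes of
\cite[\S5]{BBD}, with Frobenius modules in place of Hodge structures
(for 2 see \cite[1.11]{D2}). The proofs below therefore apply unchanged
in that setting, which is the other one allowed in \cite{FW}.

\section{The spectral sequence of the diagonals}\label{con}

Fix $G$ and put $R=H^*(B)$. For $p\ge0$ let $X_p=B^{p+1}$, with
projections $x_0,\dots,x_p$, and let
$$Y_p=\bigcup_{i=1}^p\{x_{i-1}=x_i\}\subset X_p,\qquad Y_0=\emptyset.$$
For any complex $F$ on $B$ define
$$D_p(F)=H^*(X_p,Y_p;\,x_0^*F\otimes x_p^*G),\qquad N_p=D_p(\Q).$$
Thus $D_0(F)=H^*(F\otimes G)$ and $N_0=H^*G$. For $m\in H^*F$ and
$u\in N_p$ we write $m\cdot u=x_0^*m\cup u\in D_p(F)$. In particular
$N_p$ is a left $R$-module.

\begin{prop}\label{seq}
There is a long exact sequence, natural in $F$,
\begin{equation}\label{les}
\cdots\to D^q_{p+1}(F)\xrightarrow{\ \iota\ }(H^*F\otimes N_p)^q
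\xrightarrow{\ \mu\ }D^q_p(F)\xrightarrow{\ \delta\ }
D^{q+1}_{p+1}(F)\to\cdots
\end{equation}
in which $\mu(m\otimes u)=m\cdot u$ and
\begin{equation}\label{lin}
\iota(m\cdot v)=m\,\iota(v)\qquad(m\in H^*F,\ v\in N_{p+1}).
\end{equation}
Here $\iota(v)\in R\otimes N_p$, and $m$ multiplies the first factor. If
$F$ and $G$ are mixed, \eqref{les} is a sequence of mixed Hodge
structures.
\end{prop}

\begin{proof}
Apply 1 to $X_{p+1}=B\times X_p$, with $K=F\boxtimes x_p^*G$,
$Z=B\times Y_p$ and $\Delta=\{x_0=x_1\}$. Since
$Z\cup\Delta=Y_{p+1}$, the first term is $D_{p+1}(F)$. The second is
$H^*F\otimes N_p$ by 2. Forgetting the first coordinate identifies
$(\Delta,\Delta\cap Z)$ with $(X_p,Y_p)$ and $K|_\Delta$ with
$x_0^*F\otimes x_p^*G$, so the third term is $D_p(F)$. The cross product
$m\times u$ restricts to $m\cdot u$ on $\Delta$, which gives the formula
for $\mu$. Formula \eqref{lin} says that $\iota$ commutes with cup
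product by $x_0^*m$. The last assertion follows from 3.
\end{proof}

For $F=\Q$ the map $\mu$ is onto, since $\mu(1\otimes u)=u$. Hence
$\delta=0$, and \eqref{les} becomes a short exact sequence of
$R$-modules
\begin{equation}\label{ses}
0\to N_{p+1}\xrightarrow{\ \iota\ }R\otimes N_p
\xrightarrow{\ \mu\ }N_p\to0.
\end{equation}
Splicing these sequences, we see that $(R\otimes N_\bullet,\iota\mu)$ is
a free resolution of $H^*G$.

\begin{lem}\label{nil}
If $F$ is unipotent, then every element of every $D_p(F)$ is killed by a
power of $\delta$.
\end{lem}

\begin{proof}
This holds for $\Q$ and its shifts, where $\delta=0$. Suppose that it
holds for the outer terms of a distinguished triangle $F'\to F\to F''$,
and let $z\in D_p(F)$. Some $\delta^az$ maps to zero in $D_{p+a}(F'')$,
so it comes from an element $z'\in D_{p+a}(F')$. Some $\delta^bz'$
vanishes, and then $\delta^{a+b}z=0$.

This proves the lemma for the ordinary truncations $\tau_{\le k}F$,
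which are finite iterated extensions of shifts of $\Q$. Finally, every
$z\in D_p^q(F)$ comes from some $D_p^q(\tau_{\le k}F)$. Indeed, $G$ is
bounded below, so $D_p^q(\tau_{>k}F)=0$ for large $k$.
\end{proof}

The lemma concerns vector spaces only, so the triangles in its proof
need not be mixed.

\begin{proof}[Proof of Theorem \ref{ss}]
Write $H^n=H^n(F\otimes G)$. Extend \eqref{les} to $p<0$ by setting
$N_p=0$, $D_p^q(F)=H^{q-p}$ and $\delta=\mathrm{id}$. We obtain an exact
couple of mixed Hodge structures. Its spectral sequence has
$$E_1^{-p,q}=(H^*F\otimes N_p)^q,\qquad d_1=\iota\mu,\qquad
d_r\colon E_r^{-p,q}\to E_r^{-p+r,\,q-r+1}.$$
By \eqref{lin} we have $d_1(m\otimes v)=m\,\iota(v)$. So $(E_1,d_1)$ is
the tensor product over $R$ of $H^*F$ with the free resolution
$R\otimes N_\bullet$ of $H^*G$, and $E_2$ is as stated.

For the convergence put
$$L_pH^n=\ker\bigl(\delta^{p+1}\colon H^n\to D_{p+1}^{n+p+1}(F)\bigr).$$
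This is an increasing filtration by mixed Hodge substructures, with
$L_{-1}H^n=0$. By Lemma \ref{nil}, $L_pH^n=H^n$ for large $p$. Now fix
$p\ge0$ and $q=n+p$. As for any exact couple,
$$E_r^{-p,q}=\mu^{-1}(\im\delta^{r-1})\,/\,\iota(\ker\delta^{r-1}),$$
where the image is taken in $D_p^q(F)$ and the kernel in
$D_{p+1}^q(F)$. For $r>p$ the image is $\delta^pH^n$. For large $r$ the
kernel is the whole finite-dimensional space $D_{p+1}^q(F)$, by
Lemma \ref{nil}, so the denominator is $\im\iota=\ker\mu$. Therefore
$E_r^{-p,q}$ stabilizes. Since $\im\mu=\ker\delta$, we get isomorphisms
\[
E_\infty^{-p,q}\xrightarrow[\ \cong\ ]{\mu}\delta^pH^n\cap\ker\delta
\xleftarrow[\ \cong\ ]{\delta^p}L_pH^n/L_{p-1}H^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ses}, $N_p$ embeds in $R^{\otimes p}\otimes H^*G$, so it is
pure. Hence $E_1^{-p,q}$ and its subquotients $E_r^{-p,q}$ are pure of
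weight $q$. For $r\ge2$ the differential $d_r$ changes $q$ and therefore
vanishes. Thus $L_pH^n/L_{p-1}H^n\cong E_2^{-p,n+p}$ is pure of weight
$n+p$. It follows that $L_pH^n$ has weights $\le n+p$ and that
$H^n/L_pH^n$ has weights $>n+p$. In other words $L_pH^n=W_{n+p}H^n$,
which gives both formulas.
\end{proof}

The next two remarks compare the construction with the classical ones.

\begin{rem}
Let $\overline R=R/\Q\cdot1$. The map
$a\otimes u\mapsto a\otimes u-1\otimes a\cdot u$ identifies
$\overline R\otimes N_p$ with the kernel $N_{p+1}$ in \eqref{ses}. So
$R\otimes N_\bullet$ is the normalized bar resolution, and
$E_1^{-p,*}=H^*F\otimes\overline R^{\otimes p}\otimes H^*G$. In
particular the mixed Hodge structure on $E_2$ is the one induced by $R$,
$H^*F$ and $H^*G$.
\end{rem}

\begin{rem}\label{smith}
Let $G_p$ be the derived direct image of
$x_p^*G\otimes\Q_{X_p\setminus Y_p}$ under $x_0$. For $F=\Q$, the
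triangle behind \eqref{les} pushes forward to a triangle
$G_{p+1}\to Q_p\to G_p$ on $B$, where $Q_p$ is the constant complex with
fibre $\mathbf R\Gamma(B;G_p)$. This is a resolution of $G$ in the sense
of Smith. For unipotent $F$ the projection formula identifies $D_p(F)$
with $H^*(F\otimes G_p)$. So we have constructed the Eilenberg--Moore
spectral sequence, in the version where the second factor is resolved.
In \cite{FW} it is the first factor. Leaving $F$ as a variable is what
makes Lemma \ref{nil} immediate.
\end{rem}

\section{Application to fibre products}\label{app}

The results of \cite{FW} on intersection cohomology and group actions
are deduced there from Theorem \ref{main}, and we do not repeat them.
For constant coefficients our construction also describes the weight
filtration topologically.

Let $f\colon A\to B$ and $g\colon C\to B$ be morphisms of varieties.
Assume that $f$ is locally trivial in the classical topology and that
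$\mathbf Rf_*\Q$ is unipotent, as it is when $B$ is simply connected.
For $p\ge1$ let $\Sigma_p\subset A\times B^{p-1}\times C$ be the set
where two consecutive terms of $f(a),b_1,\dots,b_{p-1},g(c)$ coincide.

\begin{cor}
There is a spectral sequence of mixed Hodge structures
$$E_2^{-p,q}=\Tor_p^{q,H^*(B)}(H^*(A),H^*(C))\;\Rightarrow\;
H^{q-p}(A\times_BC).$$
If $A$, $B$ and $C$ have pure cohomology, then it degenerates at $E_2$,
and $W_{n+p-1}H^n(A\times_BC)$ is the kernel of the iterated connecting
map
$$\delta^p\colon H^n(A\times_BC)\to
H^{n+p}(A\times B^{p-1}\times C,\Sigma_p).$$
\end{cor}

\begin{proof}
In Section \ref{con} take $X_p=B^p\times C$, let $x_p$ be the last
projection followed by $g$, and take $G=\Q$. We still have
$X_{p+1}=B\times X_p$, and $\Delta$ is still the graph of
$x_0\colon X_p\to B$. So all the arguments apply, now with
$N_0=H^*(C)$. Put $F=\mathbf Rf_*\Q$. Since $f$ is locally trivial, this
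direct image commutes with base change to $X_p$ and to $Y_p$. Hence
$D_p(F)=H^*(A\times_BX_p,A\times_BY_p)$. This is $H^*(A\times_BC)$ for
$p=0$ and $H^*(A\times B^{p-1}\times C,\Sigma_p)$ for $p\ge1$.
\end{proof}

\begin{rem}
Here \eqref{les} is the exact sequence of the triple of varieties
$$A\times Y_p\ \subset\ \Sigma_{p+1}\ \subset\ A\times X_p.$$
Deligne's mixed Hodge structure on relative cohomology
\cite[\S8.3]{D1} can therefore replace property 3, and the corollary
needs no theory of mixed sheaves.
\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{BCJR} {\sc Q.~Bai, S.~Carmeli, B.~Juran, F.~Riedel}:
{\em On the $K$-theory of algebraic tori}. arXiv:2507.12954.

\bibitem{BBD} {\sc A.~Beilinson, J.~Bernstein, P.~Deligne}:
{\em Faisceaux pervers}. Ast\'erisque {\bf 100} (1982), 5--171.

\bibitem{Ch} {\sc J.~D.~Christensen}: {\em Ideals in triangulated
categories: phantoms, ghosts and skeleta}. Adv. Math. {\bf 136} (1998),
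284--339.

\bibitem{CH} {\sc J.~Cirici, G.~Horel}: {\em Mixed Hodge structures and
formality of symmetric monoidal functors}. arXiv:1703.06816.

\bibitem{D1} {\sc P.~Deligne}: {\em Th\'eorie de Hodge III}. Publ. Math.
IH\'ES {\bf 44} (1974), 5--77.

\bibitem{D2} {\sc P.~Deligne}: {\em Th\'eor\`emes de finitude en
cohomologie $\ell$-adique}. In: SGA $4\frac12$, Lecture Notes in Math.
{\bf 569}, Springer, 1977.

\bibitem{DG} {\sc P.~Deligne, A.~B.~Goncharov}: {\em Groupes fondamentaux
motiviques de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005),
1--56.

\bibitem{Dw} {\sc W.~G.~Dwyer}: {\em Strong convergence of the
Eilenberg--Moore spectral sequence}. Topology {\bf 13} (1974), 255--265.

\bibitem{EM} {\sc S.~Eilenberg, J.~C.~Moore}: {\em Homology and
fibrations I}. Comment. Math. Helv. {\bf 40} (1966), 199--236.

\bibitem{FW} {\sc M.~Franz, A.~Weber}: {\em Weights in cohomology and the
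Eilenberg--Moore spectral sequence}. Ann. Inst. Fourier {\bf 55} (2005),
673--691; arXiv:math/0405589.

\bibitem{Ha} {\sc R.~M.~Hain}: {\em The de Rham homotopy theory of
complex algebraic varieties I}. $K$-Theory {\bf 1} (1987), 271--324.

\bibitem{Ke} {\sc G.~M.~Kelly}: {\em Chain maps inducing zero homology
maps}. Proc. Cambridge Philos. Soc. {\bf 61} (1965), 847--854.

\bibitem{Lo} {\sc E.~Looijenga}: {\em On the motivic description of
truncated fundamental group rings}. arXiv:2403.03748.

\bibitem{MSS} {\sc L.~Maxim, M.~Saito, J.~Sch\"urmann}: {\em Symmetric
products of mixed Hodge modules}. J. Math. Pures Appl. {\bf 96} (2011),
462--483; arXiv:1008.5345.

\bibitem{Re} {\sc D.~L.~Rector}: {\em Steenrod operations in the
Eilenberg--Moore spectral sequence}. Comment. Math. Helv. {\bf 45}
(1970), 540--552.

\bibitem{Sa} {\sc M.~Saito}: {\em Mixed Hodge modules}. Publ. RIMS Kyoto
Univ. {\bf 26} (1990), 221--333.

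\bibitem{Sm} {\sc L.~Smith}: Lectures on the Eilenberg--Moore spectral
sequence. Lecture Notes in Math. {\bf 134}, Springer, 1970.

\bibitem{To} {\sc B.~To\"en}: {\em Le probl\`eme de la sch\'ematisation
de Grothendieck revisit\'e}. \'Epijournal G\'eom. Alg\'ebrique {\bf 4}
(2020).

\bibitem{Tu} {\sc S.~Tubach}: {\em Mixed Hodge modules on stacks}.
arXiv:2407.02256.

\end{thebibliography}
\end{document}
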